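# The stratified bordism hypothesis over every base, for $\mathbb E_k$-monoidal $(\infty,n)$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kondyrev, Mazel-Gee and Shah proved a 1-dimensional bordism hypothesis for symmetric monoidal categories with two strata. They asked for versions over larger posets, for other monoidal structures, and for higher categories. We give all three extensions at once. Over any base, the free stratified $\mathbb E_k$-monoidal $(\infty,n)$-category on a rigid $R$ is the product of $R$ with the initial stratified category. We compute the latter over every poset; in the symmetric case it consists of ordinary categories of labelled forests. We deduce a criterion for full dualizability and show that rigidity is necessary.

## 1. Introduction

"Category" means $(\infty,1)$-category and "2-category" means $(\infty,2)$-category.

Let $B$ be a small category. Following [KMS], a *$B$-stratified symmetric monoidal category* $X$ is a unital oplax functor from $B$ to the 2-category of symmetric monoidal categories and lax monoidal functors. It has strata $X_b$, gluing functors $\varphi_f:X_a\to X_b$ for $f:a\to b$, and coherent transformations $\varphi_{gf}\Rightarrow\varphi_g\varphi_f$. Its underlying category is the lax limit $\Gamma X$, whose objects are coherent families $(x_b,\ x_b\to\varphi_fx_a)$. A morphism of stratified categories is strong monoidal on strata and commutes with the gluing data up to coherent equivalence.

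The same definitions for $\mathbb E_k$-monoidal $(\infty,n)$-categories give a category $\mathrm{Strat}^n_B$; see §2.

### Previous results

The best results I know are those of Kondyrev, Mazel-Gee and Shah, for $k=\infty$ and $n=1$.

* **[KMS, Theorems A and B].** An object $x\in\Gamma X$ is dualizable if and only if every $x_b$ is dualizable and, for every $f:a\to b$, the map
$$x_b\otimes\varphi_f(w)\longrightarrow\varphi_f(x_a\otimes w)\tag{1}$$
is invertible for $w=1$ and $w=x_a^\vee$. They also prove a monoidal version of this criterion.
* **[KMS, Theorem C].** For $B=[1]$, the stratified category $(\mathrm{id},\mathrm{const}_{\mathrm{pt}}):\mathrm{Bord}_1\to\mathrm{Bord}_1\times\mathrm{Fin}$ corepresents the dualizable objects of $\Gamma X$.

In [KMS, Remark 0.3] they ask for a generalization of Theorem C "to larger posets, as well as ($\mathcal O$-)monoidal and higher-categorical versions". I know of no later progress on this question. Without stratifications, the $\mathbb E_k$-monoidal case for $n=1$ is the tangle hypothesis of Ayala and Francis [AF].

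### New results

Call a monoidal $(\infty,n)$-category *rigid* if every object has a left and a right dual. No condition is imposed on morphisms.

**Theorem 1.** *Let $B$ be any small category, $1\le k\le\infty$ and $1\le n<\infty$. Then $\mathrm{Strat}_B^n$ has an initial object $I$, which is independent of $n$. For every rigid $\mathbb E_k$-monoidal $(\infty,n)$-category $R$ and every $X\in\mathrm{Strat}^n_B$, the map*
$$\mathrm{Map}_{\mathrm{Strat}^n_B}(R\times I,\,X)\longrightarrow \mathrm{Map}^{\otimes}(R,\,\Gamma X),\qquad g\mapsto\Gamma(g)\circ\tau,\tag{2}$$
*is an equivalence.*

Here $R\times I$ has strata $R\times I_b$ and gluing functors $\mathrm{id}\times\varphi_f$. The functor $\tau:R\to\Gamma(R\times I)$ is the constant cone in the first factor and the unit in the second.

Now let $B=P$ be a poset. A *forest* is a finite poset $T$ in which each $T_{\ge v}$ is totally ordered. Let $\mathrm{For}_p$ be the ordinary category of forests with a strictly increasing labelling $T\to P_{<p}$. Its morphisms are the order-preserving, label-preserving maps, and its tensor product is disjoint union.

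For $q<p$, let $\varphi_{qp}:\mathrm{For}_q\to\mathrm{For}_p$ adjoin a greatest element labelled $q$, and put $\varphi_{pp}=\mathrm{id}$. The transformations $\varphi_{rp}\Rightarrow\varphi_{qp}\varphi_{rq}$ are the evident inclusions. Disjoint union is the coproduct, so these functors are lax symmetric monoidal in a unique way and these transformations are monoidal. This defines a stratified category $\mathrm{For}$.

**Theorem 2.** *Let $P$ be any poset.*

*(a) For every $k$, the stratum $I_p$ is the monoidal envelope of an operad over $\mathbb E_k$ whose colours are the objects $\varphi_{qp}x$, for $q<p$ and $x\in I_q$. For $\mu\in\mathbb E_k(m)$, its operations are given by*
$$\mathrm{Map}_{I_p}\big(\mu(\varphi_{q_ip}x_i)_i,\ \varphi_{qp}x\big)\simeq\begin{cases}\mathrm{Map}_{I_q}\big(\mu(\varphi_{q_iq}x_i)_i,\ x\big)&\text{if all }q_i\le q,\\ \varnothing&\text{otherwise.}\end{cases}\tag{3}$$

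*(b) For $k=\infty$, we have $I\simeq\mathrm{For}$.*

Write $C^{\mathrm{fd}}\subseteq C$ for the largest monoidal subcategory that is rigid and has both adjoints for all $j$-morphisms with $0<j<n$. Its objects are called *fully dualizable*. Let $R_{k,n}$ be the free $\mathbb E_k$-monoidal $(\infty,n)$-category with these duals and adjoints on one object. Theorem 1 with $R=R_{k,n}$ gives the following.

**Corollary (stratified bordism hypothesis).** *For all $B,k,n$,*
$$\mathrm{Map}(R_{k,n}\times I,\,X)\simeq\big((\Gamma X)^{\mathrm{fd}}\big)^{\simeq}.$$
*In particular, over any poset, $\mathrm{Bord}_1\times\mathrm{For}$ is the free stratified symmetric monoidal category on a dualizable object.*

For $P=[1]$ we have $\mathrm{For}=(*\to\mathrm{Fin})$, which recovers [KMS, Theorem C].

The category $R_{k,1}$ is $\mathrm{Bord}_1$ for $k=\infty$ [Lu, Ha]. For finite $k$ it is the univalent completion of the category of framed tangles in $\mathbb R^k\times[0,1]$ [AF]. For $n\ge2$, the geometric description of $R_{k,n}$ is the unstratified cobordism or tangle hypothesis (see [Lu, GP]), which I neither prove nor use. Theorem 1 applies to $R=\mathrm{Bord}_n$ regardless, with any tangential structure.

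The next result extends [KMS, Theorems A and B] to all $n$. Full dualizability needs no new gluing conditions.

**Theorem 3.** *An object $x\in\Gamma X$ is fully dualizable if and only if it has all iterated left and right duals and every $x_b$ is fully dualizable. For $k=\infty$, this holds if and only if every $x_b$ is fully dualizable and every map (1) is invertible for $w=1$ and $w=x_a^\vee$.*

Finally, the hypothesis of Theorem 1 is sharp up to idempotent completion.

**Theorem 4.** *Let $k=\infty$, $n=1$, and let $P$ be a poset with two distinct comparable elements. Let $R$ be any small symmetric monoidal category. If (2) is surjective on $\pi_0$ for all $X$, then every object of $R$ is dualizable in the idempotent completion of $R$.*

**Method.** Given $F:R\to\Gamma X$, we show that the centralizers of the functors $F_b:R\to X_b$ form a stratified category $Z$. The fibre of (2) over $F$ is then $\mathrm{Map}(I,Z)\simeq *$. The idea that projection formulas make centres functorial appears, for monoidal adjunctions of ordinary categories, in work of Flake, Laugwitz and Posur [FLP]. Here the homotopy coherence comes from a presentation of $R\times\mathrm{Env}(Y)$ as a localization.

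## 2. Definitions and cited results

Fix $k$. "Monoidal" means $\mathbb E_k$-monoidal, and $\otimes$ is the product given by $\mathbb E_1\to\mathbb E_k$. Let $\mathcal O=\mathbb E_k^\otimes$, and let $\mathbf{Op}$ be the presentable 2-category of operads over $\mathcal O$. Let $\mathbb M\subset\mathbf{Op}$ be the full sub-2-category of monoidal categories, whose morphisms are the lax monoidal functors. Let $M$ be the category of monoidal categories and strong monoidal functors.

We use the standard theory of weighted limits, Kan extensions and fibrations of 2-categories; see [AHM]. Our lax cones have the handedness of [KMS], which [AGH, AHM] call oplax.

### 2.1. Stratified categories and cones

Let $K$ be the 2-category classifying unital oplax functors out of $B$ [AGH, §2.1]. For a poset, $K(p,q)$ is the poset of finite chains with minimum $p$ and maximum $q$, ordered by inclusion, and composition is union.

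Define $\mathrm{Strat}_B=\mathrm{Strat}^1_B$ to be the wide subcategory of $\mathrm{Fun}(K,\mathbb M)$ on the natural transformations with strong components. It is the pullback
$$\mathrm{Fun}(K,\mathbf{Op})\times_{\prod_b\mathbf{Op}}\textstyle\prod_bM$$
of presentable categories along right adjoints. Hence it is presentable [HTT, 5.5.3.18] and has an initial object $I$.

The lax limit $\Gamma X$ is monoidal, and the projections $\Gamma X\to X_b$ are strong and jointly conservative [KMS, §0.2.2 and §2]. So a strong functor $R\to\Gamma X$ is a lax cone with strong legs. We encode such cones as follows.

Let $\mathbb M_R$ be the lax slice 2-category whose objects are pairs $(X,F)$ with $F:R\to X$ strong, and whose mapping categories are
$$\mathbb M_R\big((X,F),(X',F')\big)=\mathbb M(X,X')\times_{\mathbb M(R,X')}\mathbb M(R,X')_{F'/}.$$
A morphism is thus a pair $(\varphi,\ \alpha:F'\Rightarrow\varphi F)$. Call it *strong* if $\varphi$ is strong and $\alpha$ is invertible. The strong morphisms form the category $M_{R/}$.

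Lax limits are categories of sections of Grothendieck constructions. So a strong functor $F:R\to\Gamma X$ is the same as a lift $(X,F):K\to\mathbb M_R$ of $X$. A morphism $(Y,G)\to(X,F)$ in $\mathrm{Fun}(K,\mathbb M_R)$ is a natural transformation $g:Y\to X$ with a map of cones $F\to gG$. This gives:

> **(Fib)** The fibre over $F$ of the map $\mathrm{Map}_{\mathrm{Strat}_B}(Y,X)\to\mathrm{Map}_M(R,\Gamma X)$, $g\mapsto gG$, is the space of morphisms $(Y,G)\to(X,F)$ with strong components.

The projection $\mathbb M_*\to\mathbb M$ is an equivalence, because the unit is the initial algebra. Taking the product with $R$ therefore defines a 2-functor
$$\Lambda:\mathbb M\simeq\mathbb M_*\longrightarrow\mathbb M_R,\qquad \Lambda Y=\big(R\times Y,\ (\mathrm{id},1)\big).$$
The cone $\tau$ is $\Lambda I$.

### 2.2. Higher categories

Put $J=(\Delta^{\mathrm{op}})^{n-1}$. A complete $n$-fold Segal space is a complete Segal space in its first variable for each fixed value of the others; see [JFS, §2]. This embeds $\mathrm{Cat}_{(\infty,n)}$ as a full sub-2-category of $\mathrm{Fun}(J,\mathrm{Cat})$, written $C\mapsto(C_\theta)_{\theta\in J}$. The embedding preserves products and sends $(\infty,1)$-categories to constant diagrams. The degeneracy from the underlying $(\infty,1)$-category $C_0$ to $C_\theta$ is essentially surjective.

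Monoidal $(\infty,n)$-categories are thus certain functors $J\to M$, and lax monoidal functors between them are morphisms in $\mathrm{Fun}(J,\mathbb M)$. Accordingly, $\mathrm{Strat}^n_B$ is the full subcategory of $\mathrm{Fun}(J,\mathrm{Strat}_B)$ on the objects whose strata are $(\infty,n)$-categories. The constant diagram $I$ is initial in it.

For $X\in\mathrm{Strat}^n_B$, let $\Gamma X$ be the lax limit in the 2-category $\mathrm{Cat}_{(\infty,n)}$. For $B=[1]$ it is $X_0\times_{X_1}\mathrm{Fun}([1],X_1)$. By full faithfulness, $\Gamma X$ is the coreflection of $\theta\mapsto\Gamma(X_\theta)$ into $\mathrm{Cat}_{(\infty,n)}$. Coreflections preserve products, so $\Gamma X$ is monoidal and
$$\mathrm{Map}^\otimes(R,\Gamma X)\simeq\mathrm{Map}_{\mathrm{Fun}(J,M)}\big(R_\bullet,\Gamma(X_\bullet)\big).\tag{4}$$
Until the last paragraph of §4 we take $n=1$.

### 2.3. Cited results

**(C1) Envelopes** [HA, §2.2.4]. The functor $M\to\mathbf{Op}$ has a left adjoint $\mathrm{Env}$, with unit $\iota$. The category $D=\mathrm{Env}(*)$ is $\mathcal O^{\mathrm{act}}_{/\langle1\rangle}$. Its objects are finite sets $U$ of "discs" with an operation in $\mathbb E_k(U)$, and the single disc is terminal. For monoidal $A$, the functor $\mathrm{Env}(A)\to D$ is the cocartesian fibration classified by $U\mapsto A^U$.

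**(C2) Coreflections** (from [HA, 7.3.2.7]). Let $i:A\to A'$ be fully faithful and strong, with right adjoint $\rho$. Then $i\dashv\rho$ in $\mathbb M$. Hence $i^*:\mathbb M(A',X)\to\mathbb M(A,X)$ has the fully faithful left adjoint $\rho^*$. Its image consists of the functors inverting the counits $i\rho a'\to a'$.

**(C3) Arrows** ([HA, 2.4.3.18]; see [Hi] for a full proof). Give $[1]$ the tensor product $\max$. Then restriction is an equivalence $\mathbb M(Y\times[1],X)\simeq\mathrm{Fun}([1],\mathbb M(Y,X))$.

**(C4) Centralizers** [HA, 5.3.1.15]. The functor $R\times-:M\to M_{R/}$ has a right adjoint $(X,F)\mapsto\mathfrak Z(F)$. For $k=\infty$ the product is also the coproduct, and $\mathfrak Z(F)=X$.

**(C5) Coherence** [HA, 3.3.1.12, 3.3.2.2, 5.1.1.1]. A morphism of $\mathcal O$ is *semi-inert* if each non-base point has at most one preimage. Let $\mathcal K\subset\mathrm{Fun}([1],\mathcal O)$ be the full subcategory on these morphisms. The source functor $\mathcal K\to\mathcal O$ is flat. That is, given a 2-simplex of $\mathcal O$ and a lift of its long edge, the category of factorizations of that lift over the 2-simplex is weakly contractible.

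**(C6) Projection formula** [KMS, Theorem 1.5]. Let $\varphi$ be lax $\mathbb E_1$-monoidal. If $(u,\ z\to\varphi u)$ has a right dual in the lax limit of $\varphi$, then $z\otimes\varphi w\to\varphi(u\otimes w)$ is invertible for all $w$. Reversing $\otimes$ gives the mirror statement for left duals.

## 3. A presentation of $R\times\mathrm{Env}(Y)$

Let $R$ be any monoidal category. Say that $(\varphi,\alpha):(X,F)\to(X',F')$ *satisfies the projection formula* if the maps
$$F'r\otimes\varphi w\to\varphi(Fr\otimes w),\qquad \varphi w\otimes F'r\to\varphi(w\otimes Fr)$$
are invertible for all $r\in R$ and $w\in X$. Such morphisms are closed under composition and include the strong ones. They form a wide, locally full sub-2-category $\mathbb N\subset\mathbb M_R$. By the unit axiom for lax monoidal functors, $\Lambda$ takes values in $\mathbb N$.

Let $\mathbb M^u\subset\mathbb M$ be the full sub-2-category of monoidal categories whose unit is an initial object. It is closed under $\mathrm{Env}$ and $-\times[1]$. The goal of this section is the following.

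**Proposition 3.1.** *Let $Y\in\mathbb M^u$ and $(X,F)\in\mathbb N$. Composition with $\Lambda\iota$ is an equivalence*
$$\mathrm{Map}_{M_{R/}}\big(R\times\mathrm{Env}(Y),X\big)\ \simeq\ \mathbb N\big(\Lambda Y,(X,F)\big)^\simeq .$$

### 3.1. Two lemmas

Following Grothendieck's terminology, call $\pi:E\to C$ *proper* if each functor $E_{e/}\to C_{\pi e/}$ has weakly contractible fibres. This property is stable under base change. Write $\pi_!$ for left Kan extension and $\mathrm{Un}$ for cocartesian unstraightening.

**Lemma 3.2.** *Let $\pi$ be proper.*

*(a) For $G$ with cocomplete target, $(\pi_!G)(c)\simeq\mathrm{colim}_{E_c}G$.*

*(b) If the fibres $E_c$ are weakly contractible, then $\pi$ is a localization at the morphisms it inverts.*

*(c) For any $G:E\to\mathrm{Cat}$, the functor $\mathrm{Un}(G)\to\mathrm{Un}(\pi_!G)$ is a localization at the class $\Sigma_G$ of cocartesian morphisms whose image in $C$ is invertible.*

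*Proof.* (a) Consider $E_c\to E\times_CC_{/c}$. Its comma category under $(e,f:\pi e\to c)$ is the fibre of $E_{e/}\to C_{\pi e/}$ over $f$. So this functor is cofinal [HTT, 4.1.3.1].

(b) For a cocomplete target, (a) shows that the counit $\pi_!\pi^*\to\mathrm{id}$ is invertible. Suppose $G$ inverts the morphisms inverted by $\pi$. Then $G$ is constant on each weakly contractible fibre, so the unit $G\to\pi^*\pi_!G$ is invertible too. For a general target, embed it in its presheaves and use that $\pi$ is essentially surjective.

(c) The functor $E_{e/}\to C_{\pi e/}$ has weakly contractible fibres. It is proper, because it induces the same functors on undercategories as $\pi$ does. By (b), the claim therefore holds for $G=A\times\mathrm{Map}(e,-)$ with $A\in\mathrm{Cat}$. These functors generate $\mathrm{Fun}(E,\mathrm{Cat})$ under colimits.

Both $\pi_!$ and $\mathrm{Un}$ preserve colimits, the latter because it is a weighted colimit [GHN]. Every object of $\mathrm{colim}_i\,G_i(e)$ comes from some $G_i(e)$. So a functor on $\mathrm{Un}(\mathrm{colim}_i\,G_i)$ inverts $\Sigma_{\mathrm{colim}\,G_i}$ exactly when its restrictions invert each $\Sigma_{G_i}$. The claim thus passes to colimits. ∎

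Let $\mathrm{Inj}\subset\mathrm{Fun}([1],D)$ be the full subcategory on the morphisms that are injective on discs.

**Lemma 3.3.** *The source functor $\mathrm{Inj}\to D$ is proper.*

*Proof.* Fix $(S\to U)\in\mathrm{Inj}$ and $f:S\to T$ in $D$. The fibre $L$ in question is the category of cocones $V\in D$ under $U\leftarrow S\to T$ for which $T\to V$ is injective.

Let $L'$ be the category of cocones $V\in\mathcal O_{/\langle1\rangle}$ under the same span for which $T\to V$ is semi-inert. This is the category of factorizations in $\mathcal K$ of
$$(S\to U)\longrightarrow(\langle1\rangle=\langle1\rangle)$$
over $S\to T\to\langle1\rangle$. By (C5), it is weakly contractible.

The inert–active factorization $V\to V'\to\langle1\rangle$ reflects $\mathcal O_{/\langle1\rangle}$ onto its full subcategory $D$. For $V\in L'$, the composite $T\to V'$ is semi-inert and active, hence injective. So $L$ is reflective in $L'$, and is also weakly contractible. ∎

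### 3.2. The localization

Fix $Y\in\mathbb M^u$. Let $Y^+\subset Y\times[1]$ be the full monoidal subcategory on the unit $e=(1_Y,0)$ and the objects $(y,1)$. Put $E=\mathrm{Env}(Y^+)$, with projection $t:E\to D$. Call a disc *unmarked* if its label is $e$, and *marked* otherwise.

Consider objects $(U,a_u)$ and $(V,b_v)$ of $E$, with sets of marked discs $S\subset U$ and $T\subset V$. The space of morphisms between them over $g:U\to V$ is empty unless $g(S)\subset T$. In that case it is
$$\prod_{v\in T}\mathrm{Map}_Y\Big(\bigotimes_{u\in S,\ g(u)=v}a_u,\ b_v\Big),\tag{5}$$
where the tensor products use the operations specified by $g$.

The spaces $\mathbb E_k(0)$ and $\mathbb E_k(1)$ are contractible. So $T\subset V$ lifts uniquely to a morphism of $D$, and $\mathrm{Map}_D(S,T)$ is the union of those components of $\mathrm{Map}_D(S,V)$ that land in $T$. Formula (5) then has two consequences.

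1. The strong functor $\mathrm{Env}(Y)\to E$ induced by $y\mapsto(y,1)$ is fully faithful. It has a right adjoint $\pi$, which deletes the unmarked discs. The lax monoidal functor $\pi$ is strong, since the marked part of a tensor product is the tensor product of the marked parts.
2. The functor $\pi$, together with $t$ applied to the counit, gives an equivalence $E\simeq\mathrm{Env}(Y)\times_D\mathrm{Inj}$. By Lemma 3.3, $\pi$ is proper.

By (C1), $\mathrm{Env}(R\times Y^+)=\mathrm{Un}(G)$ for the functor $G=R^{t(-)}:E\to\mathrm{Cat}$. Define a strong functor
$$\kappa:\mathrm{Env}(R\times Y^+)\longrightarrow R\times\mathrm{Env}(Y)$$
by tensoring together the labels in $R$, and applying $\pi$ to the labels in $Y^+$.

**Lemma 3.4.** *The functor $\kappa$ is a localization at $\Sigma_G$.*

*Proof.* The terminal object of $D$ gives a map $G\to\mathrm{const}_R$, with adjunct $\pi_!G\to\mathrm{const}_R$. The functor $\kappa$ is the composite $\mathrm{Un}(G)\to\mathrm{Un}(\pi_!G)\to\mathrm{Un}(\mathrm{const}_R)$. By Lemma 3.2(a) and (c), it suffices to show that $t:E_c\to D$ is cofinal for each $c\in\mathrm{Env}(Y)$.

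For $U\in D$, let $e_U\in E$ be $U$ with all discs unmarked. By (5), $E_{e_U/}\simeq E\times_DD_{U/}$. Also $\pi e_U$ is the initial object $\varnothing$. So $E_c\times_DD_{U/}$ is the fibre of $E_{e_U/}\to\mathrm{Env}(Y)_{\varnothing/}$ over $c$. This is weakly contractible because $\pi$ is proper. ∎

### 3.3. Proof of Proposition 3.1

*Step 1: lax functors on $R\times Y^+$.* A lax functor $\Psi:R\times Y^+\to X$ restricts to a triple
$$F=\Psi(-,e)\in\mathbb M(R,X),\qquad \psi\in\mathbb M(R\times Y,X),\qquad \alpha:F\Rightarrow\psi(-,1).$$
We claim that this identifies such functors with such triples.

The subcategory $Y^+\subset Y\times[1]$ is coreflective, with coreflection $(y,0)\mapsto e$. By (C2) and (C3), $\mathbb M(R\times Y^+,X)$ is therefore the category of arrows $\psi_0\to\psi$ in $\mathbb M(R\times Y,X)$ for which $\psi_0$ inverts all the maps $(r,1)\to(r,y)$.

Now apply (C2) to $(\mathrm{id},1):R\to R\times Y$, whose right adjoint is the projection. It says that such a $\psi_0$ is $F\circ\mathrm{pr}$ for a unique $F$, and that maps $F\circ\mathrm{pr}\to\psi$ are the same as maps $F\to\psi(-,1)$. This proves the claim.

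*Step 2: inverting $\Sigma_G$.* Localization commutes with finite products, so Lemma 3.4 makes $\kappa$ a localization in $M$. Hence $\mathrm{Map}_M(R\times\mathrm{Env}(Y),X)$ is the space of triples whose associated strong functor $\mathrm{Env}(R\times Y^+)\to X$ inverts $\Sigma_G$.

Every morphism of $\Sigma_G$ is a tensor product of morphisms of $\Sigma_G$ whose target is a single disc. The latter are the cocartesian morphisms over $D$ with one target disc and at most one marked source disc. They are sent to the structure maps
$$\mu(Fr_1,\dots,Fr_m)\to F\mu(r_1,\dots,r_m),$$
$$\mu(Fr_1,\dots,\psi(r_j,y),\dots,Fr_m)\to\psi(\mu(r_1,\dots,r_m),y).$$

The maps of the first kind are all invertible exactly when $F$ is strong. Up to homotopy and permutation, every $\mu\in\mathbb E_k(m)$ is an iterate of $\otimes$. So the maps of the second kind are built by tensoring and composing from the two cases with $m=2$. These two cases are the projection maps of $(\psi,\alpha)$. Thus $\Sigma_G$ is inverted exactly when $F$ is strong and $(\psi,\alpha)\in\mathbb N(\Lambda Y,(X,F))$.

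*Step 3: identifying the map.* The restriction of $\pi$ to $Y^+$ sends $e$ to the unit and restricts to $\iota$ on $Y$. So the triple attached to the identity of $R\times\mathrm{Env}(Y)$ is $\Lambda\iota$, and the equivalence of Step 2 is composition with $\Lambda\iota$. Taking fibres over $F\in\mathrm{Map}_M(R,X)$ completes the proof. ∎

## 4. Proof of Theorem 1

**Proposition 4.1.** *For any monoidal category $R$, the 2-functor $\Lambda:\mathbb M^u\to\mathbb N$ has a right 2-adjoint $Z$. A morphism $\Lambda Y\to(X,F)$ is strong if and only if its adjunct $Y\to Z(X,F)$ is strong.*

*Proof.* Fix $(X,F)$. Let $Z=\mathfrak Z(F)_{1/}$ be the monoidal category of objects under the unit of the centralizer. It lies in $\mathbb M^u$.

For $Y\in\mathbb M^u$, the fibre of $\mathrm{Map}_M(Y,Z)\to\mathrm{Map}_M(Y,\mathfrak Z(F))$ over $h$ is the space of monoidal transformations $\mathrm{const}_1\Rightarrow h$. By (C2) for $*\to Y$, this is the contractible space of algebra maps $1\to h(1)$.

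So (C4) gives a strong morphism $\varepsilon:\Lambda Z\to(X,F)$ such that
$$\Phi_Y:\mathbb M(Y,Z)\to\mathbb N\big(\Lambda Y,(X,F)\big),\qquad h\mapsto\varepsilon\circ\Lambda h,$$
restricts to an equivalence between the spaces of strong morphisms. By the Yoneda lemma for 2-categories, it remains to show that $\Phi_Y$ is an equivalence of categories.

Consider the commutative square
$$\begin{array}{ccc}\mathrm{Map}_M(\mathrm{Env}(Y),Z)&\longrightarrow&\mathrm{Map}_{M_{R/}}(R\times\mathrm{Env}(Y),X)\\ \downarrow{\scriptstyle\iota^*}&&\downarrow{\scriptstyle(\Lambda\iota)^*}\\ \mathbb M(Y,Z)^\simeq&\longrightarrow&\mathbb N(\Lambda Y,(X,F))^\simeq.\end{array}$$
The top map is an equivalence by the above, the left one by (C1), and the right one by Proposition 3.1. So $\Phi_Y$ is an equivalence on spaces of objects, for every $Y\in\mathbb M^u$.

For arrows we use the standard device of tensoring with $[1]$; compare [AHM, §2.1]. By (C3), a morphism $\Lambda(Y\times[1])\to(X,F)$ in $\mathbb M_R$ consists of an arrow $\psi_0\to\psi_1$ in $\mathbb M(R\times Y,X)$ and a map $F\Rightarrow\psi_0(-,1)$. This is the same as an arrow $(\psi_0,\alpha_0)\to(\psi_1,\alpha_1)$ of $\mathbb M_R(\Lambda Y,(X,F))$. The projection maps at an object $(r,y,i)$ are those of $(\psi_i,\alpha_i)$. Hence
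$$\mathbb N\big(\Lambda(Y\times[1]),(X,F)\big)^\simeq\simeq\mathrm{Map}\big([1],\mathbb N(\Lambda Y,(X,F))\big).$$

This equivalence and (C3) are both given by restriction along the 2-morphism between the two inclusions $Y\to Y\times[1]$. They therefore identify $\mathrm{Map}([1],\Phi_Y)$ with $\Phi_{Y\times[1]}^\simeq$, which is an equivalence. So $\Phi_Y$ is an equivalence. ∎

Applying $\mathrm{Fun}(K,-)$ gives an adjunction whose adjuncts are computed componentwise. Combine it with (Fib). For $Y:K\to\mathbb M^u$ and $(X,F):K\to\mathbb N$, we obtain
$$\mathrm{fib}_F\Big(\mathrm{Map}_{\mathrm{Strat}_B}(R\times Y,X)\to\mathrm{Map}_M(R,\Gamma X)\Big)\simeq\mathrm{Map}_{\mathrm{Strat}_B}\big(Y,Z(X,F)\big).\tag{6}$$

**The strata of $I$ lie in $\mathbb M^u$.** Apply Proposition 4.1 with $R=*$, in which case $\mathbb N\simeq\mathbb M$. The counit $ZI\to I$ is a morphism of $\mathrm{Strat}_B$, and it has a section because $I$ is initial. So each $I_b$ is a monoidal retract of a category with initial unit. Each $\mathrm{Map}_{I_b}(1,y)$ is then a retract of a contractible space.

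**The case $n=1$.** Let $R$ be rigid. A morphism $(\varphi,\alpha)$ of $\mathbb M_R$ defines a strong functor from $R$ to the lax limit of $\varphi$. Its values have both duals, so (C6) shows that $\mathbb N=\mathbb M_R$. Hence (6) applies to $Y=I$ and every $F$. Its right side is contractible because $I$ is initial. So (2) is an equivalence.

**General $n$.** Each $R_\theta$ is rigid, since $R_0\to R_\theta$ is strong and essentially surjective. The case $n=1$ gives equivalences
$$\mathrm{Map}_{\mathrm{Strat}_B}(R_\theta\times I,X_{\theta'})\simeq\mathrm{Map}_M(R_\theta,\Gamma(X_{\theta'})).$$
They are natural in $(\theta,\theta')\in J^{\mathrm{op}}\times J$, because $\tau$ is natural in $R$. Taking ends and using (4) proves Theorem 1. ∎

## 5. Proof of Theorem 2

Write $v\star X$ for the colimit in $\mathbf{Op}$ of a diagram $X$ weighted by $v$.

*Step 1: $I_p$ is an envelope.* Right Kan extension from $P_{\le p}$ to $P$, on the associated 2-categories, extends a diagram by the terminal monoidal category. It gives a right adjoint to the restriction $\mathrm{Strat}_P\to\mathrm{Strat}_{P_{\le p}}$. So restriction preserves initial objects, and we may assume that $p$ is the greatest element of $P$.

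Let $Q=P_{<p}$, and let $I'$ be initial in $\mathrm{Strat}_Q$. Let $w$ be the weight $K(-,p)$ restricted to $Q$, and put $A=w\star I'$. The left Kan extension of $I'$ to $K$ has the value $A$ at $p$. Push it out along the left Kan extension from $\{p\}$ of $A\to\mathrm{Env}(A)$.

The result equals $I'$ on $Q$ and $\mathrm{Env}(A)$ at $p$. A morphism from it to $X$ in $\mathrm{Strat}_P$ consists of a morphism $I'\to X|_Q$ and a strong extension to $\mathrm{Env}(A)$ of the induced map $A\to X_p$. Both are unique up to contractible choice. Hence $I|_Q=I'$ and $I_p=\mathrm{Env}(A)$.

Every leg of the universal cocone factors through some $\varphi_{qp}:I_q\to A$. So the cocone factors through the full suboperad on the colours $\varphi_{qp}x$, which must therefore be all of $A$.

*Step 2: reduction to $P_{\le q}$.* Fix $q<p$. Define a map from $w$ to the constant weight $[1]$ by sending a chain $\sigma$ to $0$ exactly when $\sigma\setminus\{p\}\subset P_{\le q}$. Let $w_q\subset w$ be its fibre over $0$.

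The constant functors give a natural map $[1]\to\mathbb M(I'_-,[1])$. Composing the two maps gives a cocone, and hence a strong functor $\chi:I_p\to[1]$. We have $\chi(\varphi_{q'p}x)=0$ exactly when $q'\le q$. This proves the empty case of (3).

We claim that $\mathrm{Env}(w_q\star I')\to\chi^{-1}(0)$ is an equivalence. Give $\mathrm{Cat}_{/[1]}$ the tensor product induced by $\max$. The functor $\mathrm{Cat}_{/[1]}\to\mathrm{Cat}$ taking the fibre over $0$ is then symmetric monoidal. Its right adjoint is $C\mapsto C^\triangleright$, which adjoins a terminal object. So this adjunction lifts to one between $M_{/[1]}$ and $M$.

For monoidal $Y$ and $C$, pull back $\mathbb M(Y,C^\triangleright)\to\mathbb M(Y,[1])$ along the constant functors. The result has fibre $\mathbb M(Y,C)$ over $0$ and a single terminal object over $1$, so it is $\mathbb M(Y,C)^\triangleright$. Therefore
$$\begin{aligned}\mathrm{Map}_M(\chi^{-1}(0),C)&\simeq\mathrm{Map}_{M_{/[1]}}(I_p,C^\triangleright)\\&\simeq\mathrm{Map}_{/[1]}\big(w,\mathbb M(I'_-,C)^\triangleright\big)\\&\simeq\mathrm{Map}\big(w_q,\mathbb M(I'_-,C)\big).\end{aligned}$$
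This proves the claim. In particular, $w_q\star I'\to A$ is a fully faithful map of operads.

*Step 3: the operations.* The map of weights $K(-,q)\to w_q$ given by $\sigma\mapsto\sigma\cup\{p\}$ has the left adjoint $\sigma\mapsto(\sigma\setminus\{p\})\cup\{q\}$. Both maps commute with precomposition by chains, so they form an adjunction in the 2-category of weights.

Apply the 2-functor $-\star I'$. We find that $\varphi_{qp}:I_q\to w_q\star I'$ has a left adjoint $\lambda$ in $\mathbf{Op}$, with $\lambda\varphi_{q'p}\simeq\varphi_{q'q}$ for $q'\le q$. The adjunction equivalence on spaces of operations is (3), which proves (a). Explicitly, it sends a map $f$ on the right side of (3) to the composite
$$\mu(\varphi_{q_ip}x_i)\to\mu(\varphi_{qp}\varphi_{q_iq}x_i)\to\varphi_{qp}\,\mu(\varphi_{q_iq}x_i)\xrightarrow{\varphi_{qp}f}\varphi_{qp}x.\tag{7}$$

*Step 4: forests.* Let $k=\infty$, and let $\Theta:I\to\mathrm{For}$ be the unique morphism. Call an object *connected* if it has the form $\varphi_{qp}x$ with $q<p$. Both $I$ and $\mathrm{For}$ have the following properties.

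1. Every object is a finite tensor product of connected objects.
2. For finite families $(a_u)_{u\in U}$ and $(b_v)_{v\in V}$ of connected objects, the tensor product gives an equivalence
$$\coprod_{g:U\to V}\ \prod_{v}\mathrm{Map}\Big(\bigotimes_{g(u)=v}a_u,\ b_v\Big)\simeq\mathrm{Map}\Big(\bigotimes_u a_u,\bigotimes_v b_v\Big).$$
3. Formula (3) holds, through the map (7).

For $I$ these follow from (a). For $\mathrm{For}$, the first two say that a forest is a disjoint union of trees and that a tree maps into a single tree. For the third, consider a map from a tree with root label $q_i$ to $\varphi_{qp}T$. None exists unless $q_i\le q$. If $q_i<q$, the whole tree lands in $T$. If $q_i=q$, the root goes to the root and the rest lands in $T$.

The morphism $\Theta$ commutes with the maps in properties 2 and 3. Induction on the number of vertices of $\Theta y$, over all strata at once, shows that $\mathrm{Map}(x,y)\to\mathrm{Map}(\Theta x,\Theta y)$ is an equivalence. Induction on the number of vertices also shows that every forest is in the essential image. So $\Theta$ is an equivalence. ∎

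## 6. Proof of Theorem 3

Let $R\subset\Gamma X$ be the full subcategory on the objects with all iterated duals. It is monoidal and rigid. Let $F_b:R\to X_b$ be the projections.

For $0<j<n$, let $C_j$ be the walking $j$-morphism, and let $\mathrm{Adj}_j$ be the $(j-1)$-fold suspension of the walking adjunction. By Riehl and Verity [RV], $\mathrm{Map}(\mathrm{Adj}_j,C)\to\mathrm{Map}(C_j,C)$ is a monomorphism for every $C$. Its image consists of the $j$-morphisms having an adjoint on a chosen side.

**Claim.** *A $j$-morphism $f$ of $R$ has an adjoint on the chosen side if every $F_bf$ does.*

Write $\Gamma X$ as a weighted limit, with weight $W:K\to\mathrm{Cat}$ [AHM, §5.2]. By Theorem 1, the inclusion $R\to\Gamma X$ is $\Gamma(g)\circ\tau$ for some $g:R\times I\to X$. Let $c_b:W(b)\to I_b$ be the components of the unit of $\Gamma I$. The component $R\times W(b)\to X_b$ of the inclusion is
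$$(r,\sigma)\mapsto g_b(r,c_b\sigma)\simeq F_b(r)\otimes g_b(1,c_b\sigma).$$
This is an equivalence of functors of $(\infty,n)$-categories, because $g_b$ is strong monoidal.

So $R\to\mathrm{Fun}(W(b),X_b)$ factors through $F_b$, and the image of $f$ in $\mathrm{Fun}(W(b),X_b)$ has an adjoint.

Write $\mathrm{Hom}$ for mapping categories in the 2-category $\mathrm{Cat}_{(\infty,n)}$. The cell $f$ is a natural transformation $W\to\mathrm{Hom}(C_j,X_-)$. We have shown that it factors objectwise through the subfunctor $\mathrm{Hom}(\mathrm{Adj}_j,X_-)$. It therefore factors naturally, which gives an extension $\mathrm{Adj}_j\to\Gamma X$. The extension lands in $R$ because $R$ is full. This proves the claim.

Let $R'\subset R$ be the monoidal subcategory of cells whose image in every $X_b$ lies in $X_b^{\mathrm{fd}}$. Its objects have duals in $R$, and by the claim its $j$-morphisms have adjoints in $R$. Duality and adjunction data are unique, so the images of these data in $X_b$ lie in $X_b^{\mathrm{fd}}$. The data therefore lie in $R'$, and $R'\subset(\Gamma X)^{\mathrm{fd}}$.

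The reverse inclusion holds because strong monoidal functors preserve duals and adjoints. This proves the first assertion. The second follows by applying [KMS, Theorems A and B] to the underlying $(\infty,1)$-categories. ∎

## 7. Proof of Theorem 4

Fix $a\in R$. Let $y:R\to C$ be the Yoneda embedding into presheaves with Day convolution, and write $[-,-]$ for the internal hom of $C$. Give $\mathrm{Fun}(R,C)$ the Day convolution, whose commutative algebras are the lax symmetric monoidal functors [HA, §2.2.6].

Put $h=\mathrm{Map}(a,-)\otimes1_C$. Let $\alpha:y\to\psi=y\otimes\mathrm{Sym}(h)$ be the free commutative $y$-algebra on $h$. As a $y$-module, $\psi$ has the coproduct summand $y\otimes h$, and
$$(y\otimes h)(s)\simeq\mathrm{colim}_{u\otimes a\to s}\,y(u)\simeq[ya,ys].$$

Replace $C$ by a small full monoidal subcategory containing the values of $y$ and $\psi$. Then $(\psi,\alpha):(R,\mathrm{id})\to(C,y)$ is a $[1]$-stratified category with a cone from $R$. Choose $p<q$ in $P$, and pull back along the map $P\to[1]$ whose fibre over $0$ is $P_{\le p}$. This gives $X\in\mathrm{Strat}_P$ and $F:R\to\Gamma X$.

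By hypothesis, $F\simeq\Gamma(g)\circ\tau$ for some $g$. The projection map $ya\otimes\psi(1)\to\psi(a)$ is then the image under $g_q$ of a projection map for $\tau$, so it is invertible. Passing to the summand $y\otimes h$, the canonical map of presheaves
$$ya\otimes[ya,1]\to[ya,ya]$$
is invertible. Hence $ya$ is dualizable.

Its dual $d$ satisfies $\mathrm{Map}(d,-)\simeq\mathrm{Map}(y1,ya\otimes-)$, and this functor preserves colimits of presheaves. So $d$ is a retract of a representable [HTT, 5.1.6.8], that is, an object of the idempotent completion of $R$. ∎
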